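# Local convergence rates of the least squares estimator over Hölder balls of any smoothness and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt-Hieber and Zamolodtchikov showed that the least squares estimator (LSE) over univariate Lipschitz functions adapts locally to the design. They conjectured the corresponding rate for Hölder smoothness $\beta>d/2$ in dimension $d$. We prove the conjecture, including the critical case $\beta=d/2$ and the derivatives of the estimator. For $\beta<d/2$ we give a local rate that is sharp for integer $\beta$. For non-integer $\beta$ the LSE beats the entropy bound, and for $d=1$ it is minimax optimal in sup-norm for every $\beta>0$. We also determine when the two hypotheses of the Lipschitz theorem are needed. The doubling condition on the design can be dropped exactly when $\beta\le1$. For $\beta>d/2$ and globally doubling designs, the margin between the regression function and the boundary of the ball can be dropped exactly when $d=1$ and $\beta$ is an integer.

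## 1. Introduction

Suppose that we observe
$$Y_i=f_0(X_i)+\varepsilon_i,\qquad i=1,\dots,n,$$
where the $X_i$ are drawn from a distribution $P$ on $\Omega=[0,1]^d$, the $\varepsilon_i$ are standard normal, and all these variables are independent. An LSE over a class $\mathcal F$ is any
$$\hat f_n\in\operatorname*{arg\,min}_{f\in\mathcal F}\ \sum_{i=1}^n\big(Y_i-f(X_i)\big)^2 .$$
Empirical process theory controls its error in $L^2(P)$. This says little about regions of small $P$-mass, which may be where predictions are needed under covariate shift. For that purpose one needs pointwise bounds that reflect the local amount of data.

For a Hölder ball of smoothness $\beta$, the natural benchmark is the *spread function*
$$t_n(x)=\inf\Big\{t>0:\ t^2\,P\big(B(x,t^{1/\beta})\big)\ge\frac{\log n}{n}\Big\}.\tag{1}$$
Schmidt-Hieber and Zamolodtchikov [1] proved that $|\hat f_n-f_0|\le Kt_n$ with high probability when $\beta=d=1$. They assume that $P$ is locally doubling and that the Lipschitz constant of $f_0$ is at most $1-\delta$. In their Section 6.3 they conjecture the rate (1) for all $\beta>d/2$. They also ask what happens for $\beta<d/2$ and whether one can take $\delta=0$.

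The progress we know of concerns $\beta=1$ and design densities bounded away from zero and infinity. Peng [2] obtained the sup-norm rate of the Lipschitz LSE in every dimension and removed the margin $\delta$ for $d=1$. Wang [3] determined its worst-case $L^2$ risk. These arguments use the special structure of Lipschitz functions. For $\beta>1$ a perturbation of the LSE cannot be glued from pieces, which is the obstacle identified in [1].

We overcome this obstacle by shrinking the LSE towards $f_0$ with a weight that is positive everywhere and decays slowly. This proves the conjecture. Separate arguments show when each of the two hypotheses can be removed.

Section 2 states the results and Section 3 treats the doubling condition and examples. Section 4 outlines the proofs, Section 5 concerns transfer learning, and Section 6 discusses earlier work and open problems. The main theorem is proved in Section 7 and the other theorems in the appendices.

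***Notation.*** We write $|x|$ for the maximum norm and $B(x,r)=\{y\in\Omega:|y-x|\le r\}$. The supremum of $|g|$ on $A$ is $\|g\|_A$, and $\|g\|_{L^p}$ refers to Lebesgue measure. The number of design points in $A$ is $N(A)$. We set $\langle f,g\rangle_n=\sum_if(X_i)g(X_i)$ and $\langle\varepsilon,g\rangle_n=\sum_i\varepsilon_ig(X_i)$. Dyadic cubes of a given side are taken to partition $\Omega$. Positive constants $c,C$ may change from line to line and depend only on $\beta,d,\delta,D$, unless stated otherwise.

## 2. Main results

Write $\beta=m+\alpha$ with an integer $m\ge0$ and $0<\alpha\le1$. Let $\nabla^mf$ be the vector of partial derivatives of order $m$, and put
$$|f|_\beta=\sup_{x\ne y}\frac{\|\nabla^mf(x)-\nabla^mf(y)\|_1}{|x-y|^\alpha},\qquad \mathcal H(L)=\{f:|f|_\beta\le L\}.$$
Throughout, the LSE is taken over $\mathcal H(1)$.

To cover $\beta<d/2$, define for $s>0$
$$\psi_s(N)=\sqrt{\frac{\log n}{N}}\ \vee\ N^{-\min(s/d,\,1/2)},\qquad t_{n,s}(x)=\inf\Big\{t>0:\ t\ge\psi_s\big(nP(B(x,t^{1/\beta}))\big)\Big\}.$$
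For $n\ge3$ the infimum is attained and is at most one. It is non-increasing in $s$, and $t_{n,s}=t_n$ for $s\ge d/2$.

**Definition.** Let $D\ge2$ and $W=\sqrt{\log n}\,\sup_xt_{n,\beta}(x)^{1/\beta}$. The class $\mathcal P_n(D)$ consists of all $P$ such that
$$P(B(x,2r))\le D\,P(B(x,r))\qquad\text{for all }x\in\Omega,\ 0<r\le W.$$
If this holds for all $r>0$, we write $P\in\mathcal P_G(D)$.

For $\beta=d=1$ these are the classes of [1], except that no density is required.

**Theorem 1.** *Let $\beta>0$, $d\ge1$, $0<\delta<1$ and $D\ge2$. There are constants $K,n_0$ and $s$, with $s=\beta$ if $\beta$ is an integer and $s>\beta$ otherwise, such that the following holds. If $n\ge n_0$, $P\in\mathcal P_n(D)$ and $f_0\in\mathcal H(1-\delta)$, then with probability at least $1-C/n$ every LSE satisfies*
$$|\partial^\gamma(\hat f_n-f_0)(x)|\le K\,t_{n,s}(x)^{1-|\gamma|/\beta}\qquad\text{for all }x\in\Omega\text{ and all multi-indices }|\gamma|\le m.$$
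*In particular, $|\hat f_n-f_0|\le Kt_n$ on $\Omega$ whenever $\beta\ge d/2$.*

The proof works for any other choice of the two norms in $|f|_\beta$.

If $P$ has a bounded density, no estimator improves on $t_n$. The argument of [1, Theorem 7] carries over. Among the grid cubes of side $r\asymp n^{-1/(2\beta+d+1)}$, a fixed fraction have mass at least $cr^d$. This yields polynomially many disjoint balls $B(x_j,t_n(x_j)^{1/\beta})$. A bump of height $ct_n(x_j)$ on one of them has Kullback–Leibler divergence at most $c^2\log n$ from the zero function, and Fano's lemma applies.

For $\beta>1$, some condition on the design is unavoidable. If $P$ is uniform on $[0,n^{-2}]^d$, the functions $0$ and $nx_1$ both lie in $\mathcal H(0)$ and cannot be distinguished, although $t_{n,s}\le1$. For $\beta\le1$ no condition is needed.

**Theorem 2.** *Let $0<\beta\le1$, $0<\delta<1$ and $n\ge3$. Let $P$ be any probability measure on $\Omega$ and $f_0\in\mathcal H(1-\delta)$. With probability at least $1-C/n$, every LSE satisfies on $\Omega$*
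$$|\hat f_n-f_0|\le Kt_n\quad\text{if }d=1,\qquad\qquad|\hat f_n-f_0|\le Kt_{n,\beta}\quad\text{if }d\ge2,$$
*where $K=K(\beta,d,\delta)$. For $\beta=d=1$ one can take $\delta=0$.*

Thus the main theorem of [1] holds with neither of its two hypotheses. The case $d=1$ also includes the non-Donsker range $\beta<1/2$.

The next result settles the role of the margin in the range of the conjecture.

**Theorem 3.**

*(i) Let $d=1$ and let $\beta$ be an integer. There are constants $K,n_0$ depending only on $\beta,D$ with the following property. If $n\ge n_0$, $P\in\mathcal P_G(D)$ and $f_0\in\mathcal H(1)$, then with probability at least $1-C/n$ every LSE satisfies $|\hat f_n-f_0|\le Kt_n$ on $\Omega$.*

*(ii) For every other pair $(\beta,d)$ with $\beta>d/2$, there are a fixed globally doubling density, a fixed $f_0\in\mathcal H(1)$ and $\omega>0$ such that, with probability tending to one, every LSE satisfies $\sup_x|\hat f_n(x)-f_0(x)|/t_n(x)>n^\omega$.*

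Finally, the rate in Theorem 1 cannot be improved for integer $\beta<d/2$.

**Theorem 4.** *Let $\beta<d/2$ be an integer and let $P$ be uniform, so that $t_{n,\beta}\asymp n^{-\beta/(2d)}$. There are $\delta,c>0$ and functions $f_0=f_{0,n}\in\mathcal H(1-\delta)$ such that, with probability tending to one, every LSE satisfies $\|\hat f_n-f_0\|_{L^1}\ge cn^{-\beta/(2d)}$.*

For $\beta=1$, lower bounds of this order are due to Peng [2] in sup-norm and to Wang [3] in $L^2$.

## 3. Local doubling property and examples of local rates

We use local doubling through the following lemma.

**Lemma 5.** *Let $P\in\mathcal P_n(D)$ and $a=\log_2D$. For $x,y\in\Omega$ and $\sigma=|x-y|$,*
$$P(B(x,r'))\le D(r'/r)^aP(B(x,r)),\qquad 0<r\le r'\le2W,\tag{2}$$
$$P(B(y,r))\le D^2(1+\sigma/r)^ae^{a\sigma/W}P(B(x,r)),\qquad 0<r\le W.\tag{3}$$
*Moreover, $W\le1$ for $n\ge n_0(\beta,d,D)$.*

*Proof.* Repeated halving of $r'$ gives (2). If $\sigma\le W$, then (3) follows from $B(y,r)\subset B(x,r+\sigma)$. Otherwise, moving from $y$ to $x$ in steps of length at most $W$ gives $P(B(y,W))\le D^{\lceil\sigma/W\rceil}P(B(x,W))$, and we apply (2).

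If $W>1$, then (2) gives $P(B(x,r))\ge r^a/D$ for $r\le1$. Hence $t_{n,\beta}\le Cn^{-c}$, which contradicts $W>1$ for large $n$. ∎

**Example 1 (density bounded away from zero and infinity).** For $\beta\ge d/2$, and for all $\beta>0$ if $d=1$, the LSE attains the minimax sup-norm rate $(\log n/n)^{\beta/(2\beta+d)}$ of Stone [4]. For $\beta<d/2$, the classical entropy bound for the $L^2$ error is $n^{-\beta/(2d)}$. Theorem 1 gives the uniform bound
$$(\log n/n)^{\beta/(2\beta+d)}\ \vee\ n^{-\beta s/(d(\beta+s))}.$$
This equals the entropy bound for integer $\beta$ and is polynomially smaller for non-integer $\beta$.

**Example 2 (vanishing density).** A density proportional to $|x|^b$, $b>0$, is globally doubling. With $r_n=(\log n/n)^{1/(2\beta+d+b)}$,
$$t_n(x)\asymp\Big(\frac{\log n}{n(|x|\vee r_n)^b}\Big)^{\beta/(2\beta+d)}.$$

## 4. Proof strategy

Put $u=\hat f_n-f_0$. If $\hat f_n-v\in\mathcal H(1)$, then convexity and optimality give
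$$\langle u,v\rangle_n\le\langle\varepsilon,v\rangle_n.\tag{4}$$
As in [1], we look for a feasible $v$ that is concentrated where $u$ is large.

For Theorem 1 we take $v\approx\phi u$ with $0<\phi\le1$. Then $\hat f_n-v$ is locally a convex combination of $\hat f_n$ and $f_0$, which frees an amount $\delta\phi$ in the constraint. The price consists of Leibniz terms containing derivatives of $\phi$. For a compactly supported cutoff, these terms are not dominated by $\delta\phi$ near the edge of the support. They are dominated if $\log\phi$ varies slowly at the length scale $|u|^{1/\beta}$, and such a weight can still decay faster than the design mass grows.

For non-integer $\beta$ the constraint acts separately at each scale. We can then let the weight decay across scales as well, which makes $v$ smoother than $\hat f_n$.

Theorem 2 applies (4) to indicators of level sets. For Theorem 3(i), we compare the LSE with a ridge regression, which is a mixture of orthogonal projections onto spline spaces. In Theorem 3(ii), the constraint ties many noisy regions to a few places where the design is dense.

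## 5. Applications to transfer learning

Suppose that $n_1$ design points come from a source distribution $P_1$ and $n_2\ge0$ from a target distribution $P_2$. Put $n=n_1+n_2$ and $P=(n_1P_1+n_2P_2)/n$.

The proofs of the upper bounds use the law of the design only through Lemma 6(a) below. That inequality holds for each of the two samples, and hence for their union. Therefore Theorems 1, 2 and 3(i) hold for the LSE computed from the pooled sample. In particular, for $\beta\ge d/2$ and under their assumptions,
$$\int(\hat f_n-f_0)^2\,dP_2\le K^2\int t_n^2\,dP_2$$
with high probability. For $\beta\le1$ nothing is assumed about $P_1$ and $P_2$.

As an illustration, let $n_2=0$, let $P_1$ be as in Example 2, and let $P_2$ be uniform. If $b<d(2\beta+d)/(2\beta)$, the bound has order $(\log n/n)^{2\beta/(2\beta+d)}$. Above this threshold it has order $(\log n/n)^{(2\beta+d)/(2\beta+d+b)}$. For $\beta=d=1$ this recovers the threshold $3/2$ of [1].

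## 6. Discussion

### 6.1. Earlier results for the least squares estimator

Local perturbation arguments go back to convex regression [5, 6] and were developed for Lipschitz functions in [1, 2]. Our choice of the centre of the weight is the device of [1]. Birgé and Massart [7] showed that the LSE can be suboptimal over specially constructed non-Donsker classes, and [1] lists the case of Hölder balls as open. By Theorems 2 and 4, both optimality and suboptimality in sup-norm occur.

The regression function in Theorem 4 is a higher-order version of the triangular waves in [2, 3]. Wang [3] also studies the bias at $f_0=x_1$, the Lipschitz analogue of our example in Theorem 3(ii).

Several tools come from other areas:

- Slowly decaying weights are familiar from Agmon's estimates [8].
- The iteration in Appendix A is De Giorgi's [9].
- The non-crossing rule used there is known from transport with concave costs [10].
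- Ridge regression is known to be an average of projections [11].
- Bounds on spline Gram matrices were applied to shape-constrained estimation in [12].

### 6.2. Related work on transfer learning

The rate (1) appears for $d=1$ in Gaïffas [13], where it is attained by a purpose-built estimator. Zhou and Yang [14] and Zamolodtchikov [15] obtain rates under covariate shift with local polynomial and nearest-neighbour methods that adapt to the design. The LSE needs no local bandwidth choice.

### 6.3. Extensions and open problems

We do not determine the exact rate for non-integer $\beta<d/2$ when $d\ge2$. Our proof gives only a small, non-explicit gain $s-\beta$. For $\beta\ge2$, we do not know whether Theorem 3(i) holds under local instead of global doubling. The two distinctions differ only for designs that change with $n$. The proofs of Theorems 3(ii) and 4 use the particular norms in $|f|_\beta$.

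## 7. Proof of the local convergence rate for the LSE

By Taylor's formula and the equivalence of norms on polynomials, every cube $Q\subset\Omega$ of side $r$ satisfies
$$r^{|\gamma|}\|\partial^\gamma g\|_Q\le C\big(\|g\|_Q+r^\beta|g|_\beta\big),\qquad|\gamma|\le m.\tag{5}$$

### Preliminary: concentration

Put $\Psi_s(N)=N\psi_s(N)$, $\Psi_s(0)=0$, and $\theta=\max(1/2,1-s/d)<1$. Then $\Psi_s(\lambda N)\le\lambda^{1/2}\Psi_s(N)$ for $\lambda\le1$, and $\Psi_s(\lambda N)\le\lambda^\theta\Psi_s(N)$ for $\lambda\ge1$. Write $|v|_{s,Q}$ for the Hölder seminorm of order $s$ on $Q$.

**Lemma 6.** *Let $s>0$ be an integer or different from $d/2$. With probability at least $1-C/n$, where $C=C(s,d)$, the following hold.*

*(a) For all axis-parallel boxes $A$, $\ |N(A)-nP(A)|\le C\big(\sqrt{nP(A)\log n}+\log n\big)$.*

*(b) If $d=1$, then $|\langle\varepsilon,\mathbf 1_I\rangle_n|\le\sqrt{6N(I)\log n}$ for all intervals $I$.*

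*(c) For all dyadic cubes $Q$, with side $r$, and all $v$,*
$$|\langle\varepsilon,v\mathbf 1_Q\rangle_n|\le C\,\Psi_s(N(Q))\big(\|v\|_Q+r^s|v|_{s,Q}\big).$$

*Proof.* Part (a) is the relative deviation inequality for Vapnik–Chervonenkis classes [16, Theorem 5.1]. Part (b) is a union bound over at most $n^2$ sets of points.

For (c), condition on the design. Fix a cube containing $N\ge1$ points and rescale it to $\Omega$. Let $V_j$ be the space of piecewise polynomials of degree at most $\lceil s\rceil$ on the dyadic cubes of side $2^{-j}$. Let $\Pi_j$ be the $L^2$ projection onto $V_j$, and set $\Delta_0=\Pi_0$, $\Delta_j=\Pi_j-\Pi_{j-1}$. The supremum $Z_j$ of $\langle\varepsilon,g\rangle_n$ over the unit $L^2$ ball of $V_j$ satisfies $\mathbb EZ_j^2\le CN2^{jd}$. For every $J$,
$$|\langle\varepsilon,v\rangle_n|\le\sum_{j\le J}Z_j\|\Delta_jv\|_{L^2}+\|v-\Pi_Jv\|_\Omega\sum_i|\varepsilon_i|.\tag{6}$$

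Suppose that $\|v\|_\Omega+|v|_s\le1$. Then $\|v-\Pi_jv\|_\Omega\le C2^{-js}$. For integer $s$ we also have $\sum_j4^{js}\|\Delta_jv\|_{L^2}^2\le C$, by the embedding $H^s\subset B^s_{2,2}$ and the characterization of Besov spaces by piecewise polynomial approximation [17].

Choose $2^{Jd}\asymp N$. If $s\neq d/2$, the expected supremum of (6) is at most $CN^\theta$. If $s=d/2$ is an integer, the Cauchy–Schwarz inequality over $j$ gives the bound $C\sqrt{N(J+1)}$. The supremum is $\sqrt N$-Lipschitz in $\varepsilon$, so it exceeds $C\Psi_s(N)$ with probability at most $n^{-3}$.

The dyadic cubes cut out at most $2n$ non-empty sets of observations, since these sets are nested or disjoint. For each set it suffices to treat the smallest cube that produces it. If there is no smallest cube, all its points coincide, and a Gaussian tail bound suffices. ∎

### Construction of the local perturbation

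Let $f\in\mathcal H(1)$, $f_0\in\mathcal H(1-\delta)$ and $u=f-f_0$. Define the length scale
$$\rho(x)=\max_{|\gamma|\le m}|\partial^\gamma u(x)|^{1/(\beta-|\gamma|)}.$$
Fix $p=a+2\beta+d+1$, with $a$ from Lemma 5. For $z\in\Omega$ and $0<R\le W\le1$, set $L(x)=(R+|x-z|)\wedge W$ and
$$\phi(x)=\Big(1+\frac{\|x-z\|_2^2}{R^2}\Big)^{-p}\exp\Big(p-p\sqrt{1+\|x-z\|_2^2/W^2}\Big).$$
Then $L$ is $1$-Lipschitz and $0<\phi\le1$. Differentiating $\log\phi$ shows that $|\partial^\gamma\phi|\le C\phi L^{-|\gamma|}$ for $|\gamma|\le m+1$. In particular, $\phi$ and $L$ vary by bounded factors on $B(x,L(x)/2)$.

**Lemma 7.** *There are constants $\eta\in(0,1/16)$ and $s$ with the following property. If $\beta$ is an integer then $s=\beta$, and otherwise $s>\beta$ and $s\ne d/2$. If $\rho\le\eta L$ on $\Omega$, then for every $\zeta\in(0,1)$ there is a function $v$ such that*

*(i) $f-v\in\mathcal H(1)$;*

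*(ii) $|v-\phi u|\le\zeta\phi L^\beta$;*

*(iii) $|v|_{s,Q}\le C_\zeta\|\phi\|_QR^{\beta-s}$ for all cubes $Q$ of side at most $R/2$.*

*Proof.* For $x,y\in\Omega$, write $r=|x-y|$ and $[g]=\nabla^mg(y)-\nabla^mg(x)$. Call the pair *near* if $r\le L(x)/2$. In this proof, $C$ does not depend on $\eta$, $\zeta$ or the parameter $\kappa$ below.

*Step 1: multiplication by the weight.* Put $v_0=\phi u$ and write $\nabla^mv_0=\phi\nabla^mu+E$. Each term of $E$ contains at least one derivative of $\phi$. Since $|\partial^\gamma u|\le(\eta L)^{\beta-|\gamma|}$, the Leibniz rule gives
$$\|\nabla^mv_0\|_1\le C\phi(\eta L)^\alpha,\qquad\|\nabla E\|_1\le C\phi\,\eta^\alpha L^{\alpha-1}.$$
We have $[v_0]=\phi(x)[u]+(\phi(y)-\phi(x))\nabla^mu(y)+[E]$. Hence, for near pairs,
$$\|[v_0]-\phi(x)[u]\|_1\le C\phi(x)\eta^\alpha L(x)^{\alpha-1}r\le C\phi(x)\eta^\alpha r^\alpha.\tag{7}$$
If $\beta$ is an integer, set $v=v_0$, $\kappa=0$, $w=1$, and go to Step 3.

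*Step 2: smoothing for $\alpha<1$.* Let $\Theta$ be a smooth probability density with compact support in $(0,1)^d$. For $\tau\le R/16$ define
$$A_\tau v_0(x)=(1-\tau)^{-m}\int v_0\big((1-\tau)x+\tau y\big)\Theta(y)\,dy.$$
Then $\nabla^mA_\tau v_0(x)$ is a smooth average of $\nabla^mv_0$ over $B(x,\tau)$. By (7), the seminorm of $v_0$ on this ball is at most $C\phi(x)$. Therefore
$$\|\nabla^m(A_\tau v_0-v_0)\|_1\le C\phi\tau^\alpha,\qquad\|\nabla^{m+1}A_\tau v_0\|_1\le C\phi\tau^{\alpha-1},\qquad|A_\tau v_0-v_0|\le C\phi L^\beta(\tau/R)^\alpha.$$
Take $0<\kappa\le(1-\alpha)/2$ and $\tau_0=c_\zeta R\le\eta R$, and put
$$v=\int_0^{\tau_0}A_\tau v_0\ \kappa(\tau/\tau_0)^\kappa\,\frac{d\tau}\tau .$$
The mixing measure has mass one, so (ii) holds if $c_\zeta$ is small.

Consider a near pair. The mass of $\{\tau\le r\}$ is $w=1\wedge(r/\tau_0)^\kappa$. Using the first estimate above for $\tau\le r$ and the second for $\tau>r$, we obtain
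$$\|[v]-w[v_0]\|_1\le C\phi(x)\,w\,r^\alpha\Big(\frac\kappa{\alpha+\kappa}+\frac\kappa{1-\alpha-\kappa}\Big)\le C\kappa\,w\,\phi(x)r^\alpha .$$

*Step 3: feasibility.* In both cases, near pairs satisfy
$$\|[v]-w\phi(x)[u]\|_1\le C(\eta^\alpha+\kappa)\,w\phi(x)r^\alpha.\tag{8}$$
Since $[f]-w\phi(x)[u]=(1-w\phi(x))[f]+w\phi(x)[f_0]$, it follows that
$$\|[f-v]\|_1\le\big(1-w\phi(x)\{\delta-C(\eta^\alpha+\kappa)\}\big)r^\alpha .$$

If the pair is not near, then $L(x),L(y)\le3r$. Since $\|\nabla^m(u-v)\|_1\le C(\eta L)^\alpha$,
$$\|[f-v]\|_1\le\|[f_0]\|_1+\|[u-v]\|_1\le(1-\delta+C\eta^\alpha)r^\alpha.$$
So (i) holds for small $\eta$ and $\kappa$. Put $s=\beta+\kappa$, decreasing $\kappa$ if necessary in the non-integer case so that $s\neq d/2$. Finally, (8) gives $\|[v]\|_1\le C_\zeta\phi(x)R^{-\kappa}r^{\alpha+\kappa}$ for near pairs, which is (iii). ∎

### Proof of the main theorem

*Proof of Theorem 1.* Take $\eta,s$ from Lemma 7, work on the event of Lemma 6, and let $n$ be large enough that $W\le1$.

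*An auxiliary constraint.* By (5) with $r=M^{1/\beta}$, we can choose $M=c_0W^\beta$ such that $\|u\|_\Omega\le M$ and $|u|_\beta\le2$ imply $\rho\le\eta W$. Let $f$ be any least squares minimizer over the compact convex set
$$\mathcal C=\{f\in\mathcal H(1):\|f-f_0\|_\Omega\le M\}.$$
We first prove the bound for $u=f-f_0$.

*Choice of the centre.* Fix $x^*$ and put $h=t_{n,s}(x^*)^{1/\beta}\le W/\sqrt{\log n}$. We must show that $\rho(x^*)\le Ch$, so assume $\rho(x^*)>h$. Let $z$ maximize $\rho(x)-\eta|x-x^*|$, and put $R=\rho(z)/\eta\le W$. Maximality gives
$$\rho\le\eta L,\qquad R\ge\rho(x^*)+|z-x^*|.$$
Thus $B(z,R)\supset B(x^*,h)$, and $N_0=nP(B(z,R))$ satisfies
$$\psi_s(N_0)\le h^\beta,\qquad N_0\ge h^{-2\beta}\log n\ge(\log n)^{1+\beta}.$$
Take $v$ from Lemma 7 with $\zeta\le c_0$. Then $|u-v|\le(1-\phi)M+\zeta\phi W^\beta\le M$. Hence $f-v\in\mathcal C$, and (4) holds.

*Upper bound for the right-hand side of (4).* Partition $\Omega$ into dyadic cubes with a common side in $(R/4,R/2]$. At most $C(1+j)^{d-1}$ of them have distance in $[jR,(j+1)R)$ from $z$. On such a cube, (3) and Lemma 6(a) give
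$$N(Q)\le C(1+j)^ae^{ajR/W}N_0,\qquad\phi\le C(1+j)^{-2p}e^{-pjR/W},\qquad L\le C(1+j)R.$$
By the choice of $p$, the resulting series converge. Lemma 6(c) and Lemma 7(ii), (iii) yield
$$|\langle\varepsilon,v\rangle_n|\le C_\zeta R^\beta\Psi_s(N_0),\qquad\langle\phi,L^{2\beta}\rangle_n\le CR^{2\beta}N_0.\tag{9}$$

*Lower bound for the left-hand side of (4).* For some $\gamma$ we have $|\partial^\gamma u(z)|=(\eta R)^{\beta-|\gamma|}$. Apply (5) on a cube of side $c_1R$ containing $z$. Since $|\gamma|<\beta$, a small $c_1$ gives a point $y\in B(z,R/2)$ with $|u(y)|\ge cR^\beta$.

On $B(z,R)$ we have $\rho\le R$, so $|u(x)-u(y)|\le CR^\beta(|x-y|/R)^{\beta\wedge1}$. Hence $|u|\ge cR^\beta$ and $\phi\ge c$ on a ball $B(y,cR)$. By (2), Lemma 6(a) and $N_0\ge(\log n)^{1+\beta}$, this ball contains at least $cN_0$ design points. Using $|u|\le L^\beta$ and (9), we get
$$\langle u,v\rangle_n\ge\langle\phi,u^2\rangle_n-\zeta\langle\phi,L^{2\beta}\rangle_n\ge(c-C\zeta)R^{2\beta}N_0 .$$

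*Combining the bounds.* Fix $\zeta$ small. Then (4) gives $R^\beta\le C\psi_s(N_0)\le Ch^\beta$, and so $\rho(x^*)\le Ch$.

It remains to remove the auxiliary constraint. For large $n$, every minimizer $f$ over $\mathcal C$ satisfies
$$\|f-f_0\|_\Omega\le C\big(W/\sqrt{\log n}\big)^\beta<M.$$
By convexity, $f$ is therefore an LSE over $\mathcal H(1)$. If some LSE lay outside $\mathcal C$, the segment joining it to $f$ would consist of LSEs and would contain a function at distance exactly $M$ from $f_0$. That function would minimize over $\mathcal C$, a contradiction. Thus every LSE is a minimizer over $\mathcal C$. ∎

## Appendix A. Proof of Theorem 2

Work on the event of Lemma 6, with $s=\beta$ if $d\ge2$ and $s=1$ if $d=1$. Let $f$ be an LSE and $u=f-f_0$. By symmetry it suffices to bound $M=u(x^*)>0$. Put $B=B(x^*,(M/8)^{1/\beta})$. We show that
$$M\le C\psi_s(N(B)).\tag{10}$$
This implies the theorem. Indeed, let $t=t_{n,s}(x^*)$ and suppose that $M\ge Kt$ with $K$ large. Then $nP(B)\ge t^{-2}\log n$. If $t$ is below a small constant, Lemma 6(a) gives $N(B)\ge nP(B)/2$. Otherwise $B=\Omega$. In both cases $\psi_s(N(B))\le2t$.

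**Saturated sets.** For distinct design points, write $y\to x$ if $f(y)-f(x)=|y-x|^\beta$. This implies $u(y)-u(x)\ge\delta|y-x|^\beta$. Call $S\subset\Omega$ *saturated* if $x\in S$ and $y\to x$ imply $y\in S$.

Lowering the fitted values on a saturated set by a small constant preserves the Hölder constraints between design points. The new values extend to a function in $\mathcal H(1)$ by McShane's formula. Hence
$$\langle u,\mathbf 1_S\rangle_n\le\langle\varepsilon,\mathbf 1_S\rangle_n.\tag{11}$$

**The case $\beta=d=1$, $\delta\ge0$.** If $y\to x$, then $u\ge u(x)$ on the segment between them. So the component $I$ of $\{u>M/2\}$ containing $x^*$ is saturated, and it contains $B$. Now (11) and Lemma 6(b) give $MN(I)/2\le\sqrt{6N(I)\log n}$, which proves (10).

**A partition.** For the other cases, put $b(x)=M+|x-x^*|^\beta$. The sets $S_\lambda=\{u>\lambda b\}$ are saturated for $0\le\lambda\le\delta$. Moreover $S_{\delta/2}\supset B$ and $|u-\lambda b|_\beta\le3$.

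For $0<\omega<1$, let $\mathcal Q_\omega$ consist of the maximal dyadic cubes whose side $r$ satisfies $r^\beta\le\omega b_Q$, where $b_Q=\inf_Qb$. These cubes partition $\Omega$. If $Q\ne\Omega$, maximality gives $(2r)^\beta>\omega b_Q/2$. Comparing volumes, for each $j\ge0$ at most $C\omega^{-d/\beta}$ of the cubes satisfy $2^jM\le b_Q<2^{j+1}M$.

**The case $d\ge2$.** For $l\ge0$ put
$$\lambda_l=\delta(1+2^{-l})/4,\qquad y_l=M^{-1}\langle b,\mathbf 1_{S_{\lambda_l}}\rangle_n.$$
The sequence $y_l$ is non-decreasing and bounded, and $y_0\ge N(B)$. We may assume that $y_0>0$.

Average (11) over the sets $S_\lambda$ with $\lambda\in[\lambda_{l+1},\lambda_l]$. This gives $\delta My_l/4\le\langle\varepsilon,\chi\rangle_n$, where $\chi$ is the function $(u/b-\lambda_{l+1})/(\lambda_l-\lambda_{l+1})$ truncated to $[0,1]$.

Take $\omega=(\lambda_{l+1}-\lambda_{l+2})/3$. On each $Q\in\mathcal Q_\omega$ we have $\|\chi\|_Q+r^\beta|\chi|_{\beta,Q}\le C$. If $\chi$ does not vanish identically on $Q$, then $Q\subset S_{\lambda_{l+2}}$, and so $N(Q)\le y_{l+2}M/b_Q$. Lemma 6(c) yields
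$$My_l\le C2^{ld/\beta}\sum_{j\ge0}\Psi_\beta(2^{-j}y_{l+2})\le C2^{ld/\beta}\,\Psi_\beta(y_0)\,(y_{l+2}/y_0)^\theta .$$
With $a_l=\log(y_l/y_0)$ and $E=C\psi_\beta(y_0)/M$, this reads
$$a_l\le\log E+(ld/\beta)\log2+\theta a_{l+2}.$$
Iterate from $a_0=0$. Since $a_l$ is bounded and $\theta<1$, we obtain $\log E\ge-C$. This proves (10).

**The case $d=1$, $\beta<1$.** We need two facts.

First, $y'\to y\to x$ is impossible, because $r\mapsto r^\beta$ is strictly subadditive.

Second, suppose that $y\to x$, that $y'\to x'$, and that $x'$ lies strictly between $x$ and $y$. Then $y'$ lies in the closed interval between $x$ and $y$. To see this, add the two equalities and use the Hölder bound to get
$$|y-x|^\beta+|y'-x'|^\beta\le|y-x'|^\beta+|y'-x|^\beta .$$
This fails by monotonicity if $y'$ lies beyond $x$, and by strict concavity if $y'$ lies beyond $y$.

Take $\omega=\delta^2/56$ and $S=S_{\delta/2}$. For each $Q\in\mathcal Q_\omega$ that meets $S$, let $I_Q$ be the convex hull of $Q$ and of all $y$ such that, for some $x\in Q$,
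$$y\to x\quad\text{and}\quad|y-x|^\beta\le6\omega b_Q/\delta.$$
On $I_Q$ we have $u\ge\delta b_Q/2-14\omega b_Q/\delta=\delta b_Q/4$.

The union $U\supset S$ of these intervals is saturated. Indeed, let $y\to x\in I_Q$. If $x\notin Q$, the two facts show that $y\in I_Q$. If $x\in Q$ and $y\notin I_Q$, then
$$u(y)-\tfrac\delta2b(y)>-3\omega b_Q+\tfrac\delta2|y-x|^\beta\ge0,$$
so $y\in S$.

For each component $I$ of $U$, choose among the cubes with $I_Q\subset I$ one with the smallest $b_Q$. By Lemma 6(b),
$$\langle u-\varepsilon,\mathbf 1_I\rangle_n\ge\tfrac\delta4b_QN(I)-\sqrt{6N(I)\log n}\ge\tfrac\delta8MN(I)-\frac{C\log n}{b_Q}.$$
Sum over the components, using (11) and $\sum_Q1/b_Q\le C/M$. This gives $M^2N(U)\le C\log n$, which proves (10). ∎

## Appendix B. Proof of Theorem 3(i)

By Theorem 2, we may assume that $\beta=k\ge2$. Put $\mu=nP$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$. A doubling measure on $[0,1]$ has full support and no atoms. By Markov's inequality for polynomials and doubling, every polynomial $\pi$ of degree less than $k$ satisfies
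$$\|\pi\|_I^2\,\mu(I)\le C\int_I\pi^2d\mu\qquad\text{for every interval }I.\tag{12}$$

Put $g_\tau(x)=(x-\tau)_+^{k-1}/(k-1)!$. For a finite set $T\subset(0,1)$, let $\Pi_T$ be the orthogonal projection in $L^2(\mu)$ onto the span of these polynomials and the $g_\tau$, $\tau\in T$. We write $\mathrm{TV}$ for total variation.

**Lemma 8.** *Let $\xi$ be a signed measure with $|\xi(I)|\le\sqrt{\mu(I)}$ for all intervals $I$. Then $|\int\Pi_T\mathbf 1_J\,d\xi|\le C\sqrt{\mu(J)}$ for every $T$ and every closed interval $J$.*

*Proof.* Let $B_j$ be the B-splines of order $k$ for the knots $T$, normalized to sum to one, and let $S_j$ be their supports. Each $S_j$ consists of at most $k$ knot intervals. Let $I_j$ be a longest one.

The coefficients of a spline $g=\sum c_jB_j$ satisfy $|c_j|\le C\|g\|_{I_j}$. This follows from the de Boor–Fix formula [18] and Markov's inequality. By (12) and doubling, $c_j^2\mu(S_j)\le C\int_{I_j}g^2d\mu$.

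Hence the Gram matrix of the functions $\tilde B_j=B_j/\sqrt{\mu(S_j)}$ has spectrum in $[c,k]$ and bandwidth at most $k$. The entries of the inverse of such a matrix are bounded by $Ce^{-c|i-j|}$ [19]. In particular, the inverse is bounded on $\ell^1$.

Put $g=\sum_{S_j\subset J}B_j$. The function $\mathbf 1_J-g$ has norm at most $\sqrt{\mu(J)}$ and vanishes outside boundedly many knot intervals. It is therefore orthogonal to all but boundedly many $\tilde B_j$. It follows that
$$\Pi_T\mathbf 1_J=g+\sum_ja_j\tilde B_j,\qquad\sum_j|a_j|\le C\sqrt{\mu(J)}.$$
The functions $g$ and $B_j$ have total variation at most $C$ and vanish outside $J$ and $S_j$, respectively. Integration by parts gives $|\int g\,d\xi|\le C\sqrt{\mu(J)}$ and $|\int\tilde B_j\,d\xi|\le C$. ∎

Now work on the event of Lemma 6(a), (b). Let $f$ be an LSE, and put $u=f-f_0$ and $U=1+\|u\|_\Omega$. We claim that every closed interval $J$ satisfies
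$$\Big|\int_Ju\,d\mu\Big|\le CU\sqrt{\mu(J)\log n}.\tag{13}$$

*Step 1: a sign condition.* Put $\mathcal R(v)=\langle\varepsilon-u,v\rangle_n$ and $\Lambda(\tau)=\mathcal R(g_\tau)$. The functional $\mathcal R$ vanishes on polynomials of degree less than $k$.

For measurable $A$, the function $f-\int_Ag_\tau u^{(k)}(\tau)\,d\tau$ has $k$-th derivative $f_0^{(k)}$ on $A$ and $f^{(k)}$ elsewhere. It therefore lies in $\mathcal H(1)$. By (4), $\Lambda u^{(k)}\ge0$ almost everywhere.

Discretizing the integral in Taylor's formula, we find $u'=\pi+\sum_lc_lg_{\tau_l}$, with finitely many distinct knots in $(0,1)$, such that
$$\|u-u'\|\le1,\qquad c_l\ne0,\qquad\sum_l|c_l|\le2,\qquad c_l\Lambda(\tau_l)\ge0.$$

*Step 2: a ridge regression.* Put $\lambda_l=|c_l|/(|\Lambda(\tau_l)|+\log n)$. Let $v=\pi'+\sum_lb_lg_{\tau_l}$ minimize
$$\|\mathbf 1_J-v\|^2+\sum_lb_l^2/\lambda_l$$
over the polynomial $\pi'$ and the coefficients $b_l$. Comparison with zero shows that the minimum is at most $\mu(J)$. Thus $\|\mathbf 1_J-v\|\le\sqrt{\mu(J)}$ and, by Cauchy–Schwarz,
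$$\sum_l|b_l|\le\sqrt{2\mu(J)/\log n}.$$
Applying (12) to $\pi'$ on $[0,1]$ then gives $\mathrm{TV}(v)\le C\sqrt{\mu(J)/\log n}$.

The normal equations say that $\mathbf 1_J-v$ is orthogonal to polynomials and that $\langle\mathbf 1_J-v,g_{\tau_l}\rangle=b_l/\lambda_l$. By the sign condition,
$$\langle\mathbf 1_J-v,u'\rangle=\sum_l\frac{c_lb_l}{\lambda_l}=\mathcal R(v)+\log n\sum_lb_l\operatorname{sgn}c_l .$$
Let $\mu_n=\sum_i\delta_{X_i}$ and $\xi=\sum_i\varepsilon_i\delta_{X_i}-u\,(\mu_n-\mu)$. Then $\int v\,d\xi=\mathcal R(v)+\langle u,v\rangle$, so
$$\Big|\int_Ju\,d\mu-\int v\,d\xi\Big|\le C\sqrt{\mu(J)\log n}.\tag{14}$$

Furthermore, $v$ is a convex combination of the projections $\Pi_T\mathbf 1_J$, $T\subset\{\tau_l\}$. To see this, vary one $\lambda_l$ over $[0,\infty]$, where $\lambda_l=0$ forces $b_l=0$. The optimal values of the other coefficients are affine in $b_l$, and the optimal $b_l$ lies between zero and its unpenalized value. So $v$ lies on the segment between the solutions for $\lambda_l=0$ and $\lambda_l=\infty$. Repeat this for each $l$.

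*Step 3: the noise.* By (5), $\mathrm{TV}(u)\le CU$. Lemma 6(a), (b) and integration by parts give, for all intervals $I$,
$$|\xi(I)|\le CU\big(\sqrt{\mu(I)\log n}+\log n\big).$$
Partition $[0,1]$ into intervals with $\mu$-mass between $\log n$ and $2\log n$. Let $\xi_1$ have a constant $\mu$-density on each cell and give it the same mass as $\xi$. This density is at most $CU$ in absolute value, so $|\xi_1(I)|\le CU\sqrt{\mu(I)\log n}$ for all $I$. By Lemma 8 and Step 2,
$$\Big|\int v\,d\xi_1\Big|\le CU\sqrt{\mu(J)\log n}.$$
The measure $\xi-\xi_1$ has total mass zero, and its distribution function is bounded by $CU\log n$. Hence
$$\Big|\int v\,d(\xi-\xi_1)\Big|\le CU\log n\cdot\mathrm{TV}(v)\le CU\sqrt{\mu(J)\log n}.$$
Together with (14), this proves (13).

*Step 4: conclusion.* Fix $x$ and put $h=t_n(x)^{1/k}$. The ball $B(x,h)$ contains $k$ intervals of length $h/(2k)$, separated by gaps of the same length. By doubling, each has $\mu$-mass at least $c\,t_n(x)^{-2}\log n$. By (13), each contains a point where $|u|\le CUt_n(x)$.

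Lagrange interpolation at these points and $|u^{(k)}|\le2$ give $|u(x)|\le CUt_n(x)$. Since $\sup t_n\le Cn^{-c}$, it follows that $U\le2$ for large $n$. ∎

## Appendix C. Proofs of the lower bounds

### Common tools

The error $u$ of an LSE maximizes $\mathcal G(v)=\langle\varepsilon,v\rangle_n-\frac12\langle v,v\rangle_n$ over $\mathcal H(1)-f_0$. Therefore
$$\langle\varepsilon,u\rangle_n\ge\mathcal G(v)\qquad\text{whenever }f_0+v\in\mathcal H(1).\tag{15}$$
In both proofs we show that a small $u$ would violate (15). All probabilistic bounds below hold on an event, not depending on the choice of LSE, whose probability tends to one.

*Bumps.* Fix a smooth function with values in $[0,1]$ that is supported in $(0,1)^d$ and equals one on the centre $[1/4,3/4]^d$. Let $\chi_Q$ be its copy on a cube $Q$. For $\nu$ grid cubes of side $r$, put
$$b=c_1r^\beta\sum_Q\operatorname{sgn}\big(\langle\varepsilon,\chi_Q\rangle_n\big)\chi_Q.$$
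Then $\|\nabla^mb(x)-\nabla^mb(y)\|_1\le Cc_1(|x-y|\wedge r)^\alpha$. If $\nu\to\infty$ and each centre contains at least $N$ design points, the law of large numbers gives
$$\langle\varepsilon,b\rangle_n\ge\tfrac12c_1\nu r^\beta\sqrt N.\tag{16}$$

*Multiresolution.* We use $\Pi_j,\Delta_j,Z_j$ from the proof of Lemma 6, on $\Omega$ and with degree $k=\lceil\beta\rceil$. The Bramble–Hilbert lemma gives
$$\|\Delta_ju\|_{L^2}\le C2^{-jl}\|\nabla^lu\|_{L^2}\qquad(j\ge1)$$
for $l=m$, and also for $l=k$ if $\beta=k$.

*A rigid function.* Let $f_*$ be the multiple of $x_1^\beta$ with $\partial_1^mf_*=x_1^\alpha$. It lies in $\mathcal H(1)$. Suppose that $f_*+u\in\mathcal H(1)$, and put $w=\partial_1^mu$. The constraint gives
$$\|\nabla^mu(y)-\nabla^mu(x)\|_1\le2\big(w(x)-w(y)\big)\qquad\text{whenever }y_1^\alpha-x_1^\alpha=|y-x|^\alpha.\tag{17}$$
If $\beta=k$, this applies whenever $y_1-x_1=|y-x|$. Taking the directions $e_1$ and $e_1\pm e_i$ gives, almost everywhere,
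$$q:=-\partial_1^ku\in[0,2],\qquad|\partial^\gamma u|\le2q\quad\text{for }|\gamma|=k.\tag{18}$$

### Proof of Theorem 3(ii)

Take $f_0=f_*$. Let $G=\{1/(8k),\dots,1-1/(8k)\}^d$, and let $P$ have a density proportional to
$$\big(x_1(1-x_1)\big)^{\omega-1}+\sum_{z\in G}|x-z|^{\omega-d}.$$
On every cube, each summand is at least a constant times its average. The same is then true of the density, and $P$ is globally doubling.

In this proof, constants may depend on $\omega$. We write $A\lesssim_*B$ if $A\le n^{C\omega}B$ for large $n$, with $C$ *independent* of $\omega$. We choose $\omega$ small at the end.

Suppose that $|u|\le n^\omega t_n$. The function $t_n^{1/\beta}$ is $1$-Lipschitz, so (5) gives $|\partial^\gamma u|\lesssim_*t_n^{1-|\gamma|/\beta}$ for $|\gamma|\le m$. Markov's inequality gives $Z_j\lesssim_*(1+j)2^{jd/2}\sqrt n$ for all $j$.

Bounded Hölder balls are Donsker classes for $\beta>d/2$ [20, Corollary 2.7.2]. For a fixed polynomial $\pi$ of degree at most $m$, the normal equation $\langle\varepsilon-u,\pi\rangle_n=0$ therefore implies
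$$\Big|\int\pi u\,dP\Big|\lesssim_*n^{-1/2}.\tag{19}$$

For $h$ with $1/h\in\mathbb N$, let $f_1$ equal $f_*$ on $\{x_1\ge h\}$ and equal its Taylor polynomial of degree $m$ at $x_1=h$ on $\{x_1\le h\}$. Then $g=f_1-f_*$ satisfies $|g|\le Ch^\beta\mathbf 1(x_1\le h)$. For the values of $h$ used below, $\langle g,g\rangle_n\le Cnh^{2\beta+\omega}$ and $|\langle\varepsilon,g\rangle_n|\le\log n\,\langle g,g\rangle_n^{1/2}$.

**Non-integer $\beta$.** Take $h\asymp n^{-1/(2\beta+d)}$. Since $\partial_1^mf_1=(x_1\vee h)^\alpha$, its increments over distance $r$ are at most
$$(h+r)^\alpha-h^\alpha\le r^\alpha-(2-2^\alpha)(r\wedge h)^\alpha .$$
Place bumps on all grid cubes of side $h$. For small $c_1$ we have $f_1+b\in\mathcal H(1)$, and (15), (16) give $\langle\varepsilon,u\rangle_n\ge\mathcal G(g+b)\ge ch^{-d}$.

We now bound $\langle\varepsilon,u\rangle_n$ from above. We have $t_n^{1/\beta}\lesssim_*h$ everywhere, and $t_n^{1/\beta}\lesssim_*h_0=n^{-1/(2\beta+d-1)}$ on the face $\{x_1=0\}$. Apply (17) with $x=(0,y_2,\dots,y_d)$ to obtain
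$$\|\nabla^mu(y)\|_1+2w(y)\lesssim_*h_0^\alpha .$$
If $m\ge1$, integrate over $y$ and use $|\int w|\le2\|\partial_1^{m-1}u\|_\Omega\lesssim_*h^{1+\alpha}$. If $m=0$, integrate against $P$ and use (19). In both cases $\|\nabla^mu\|_{L^1}\lesssim_*n^{-2c_2}h^\alpha$, with $c_2=c_2(\beta,d)>0$.

Since $\|\nabla^mu\|_\Omega\lesssim_*h^\alpha$, we get $\|\nabla^mu\|_{L^2}\lesssim_*n^{-c_2}h^\alpha$. Writing $2^{-j}=\lambda_jh$, we conclude that
$$\langle\varepsilon,u\rangle_n\le\sum_jZ_j\|\Delta_ju\|_{L^2}\lesssim_*h^{-d}\sum_j(1+j)\lambda_j^{-d/2}\min\big(1,\ n^{-c_2}\lambda_j^m,\ \lambda_j^\beta\big).$$
Let $c_3=c_3(\beta,d)$ be small. Use the first entry of the minimum for $\lambda_j\ge n^{c_3}$, the third for $\lambda_j\le n^{-c_3}$, and the second otherwise. Since $\beta>d/2$, the sum is $O(n^{-c_4})$ with $c_4=c_4(\beta,d)>0$. For small $\omega$ this contradicts the lower bound.

**Integer $\beta=k$ and $d\ge2$.** Here $k\ge2$. Take $h\asymp n^{-1/(2k+d-1)}$ and put $\epsilon_n=n^{-1/2}\asymp h^{k+(d-1)/2}$.

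Place bumps on the $h^{1-d}$ grid cubes in $\{x_1\le h\}$. On this layer $f_1$ is a polynomial of degree $m$, so $f_1+b\in\mathcal H(1)$ for small $c_1$. Each centre contains at least $cnh^{d-1+\omega}$ points. Hence
$$\langle\varepsilon,u\rangle_n\ge\mathcal G(g+b)\ge ch^{1-d+\omega/2}.\tag{20}$$

On $G$ we have $|u|\lesssim_*\epsilon_n$. Consider a line parallel to $e_1$ through points of $G$. On this line $w$ is non-increasing. An $m$-th divided difference of $u$ equals a value of $w/m!$. Using $k$ grid points in $\{x_1\le1/4\}$ and $k$ in $\{x_1\ge3/4\}$, we find that $|w|\lesssim_*\epsilon_n$ on the part of the line where $1/4\le x_1\le3/4$.

Let $\Sigma=\{3/8\le x_1\le5/8\}$. Compare each $y\in\Sigma$ with the points at $x_1=1/4$ and $x_1=3/4$ on the grid lines within distance $1/8$ of $y$. By (17), the oscillation of $\nabla^mu$ on $\Sigma$ is $\lesssim_*\epsilon_n$. The set $G\cap\Sigma$ determines polynomials of degree $m$. It follows that $|\partial^\gamma u|\lesssim_*\epsilon_n$ on $\Sigma$ for all $|\gamma|\le m$.

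Expand $u$ in $x_1$ around $1/2$, and set
$$F(x)=\Big|\int_{1/2}^{x_1}\frac{(x_1-\tau)^m}{m!}\,q(\tau,x_2,\dots,x_d)\,d\tau\Big|.$$
Since $q\ge0$, we have $|u+\operatorname{sgn}(x_1-\frac12)^kF|\lesssim_*\epsilon_n$. Apply (19) with $\pi=(x_1-\frac12)^{k-2}$, and use that $F\lesssim_*\epsilon_n$ on $\Sigma$. This gives
$$\int F\,dP\lesssim_*\epsilon_n,\qquad\int|u|\,dP\lesssim_*\epsilon_n.$$
By Fubini's theorem, the first bound implies $\int q(x)\,(x_1\wedge(1-x_1))^{m+\omega}dx\lesssim_*\epsilon_n$. Within distance $\epsilon_n^{1/k}$ of the two faces we use $q\le2$ instead. Thus $\int q\lesssim_*\epsilon_n^{1/k}$ and, by (18),
$$\|\nabla^ku\|_{L^2}\lesssim_*h^{1/2+(d-1)/(4k)}.$$

Let $c_5=1/(4k^2)$ and $2^{-J}\asymp h^{1-c_5}$. The fine scales contribute
$$\sum_{j>J}Z_j\|\Delta_ju\|_{L^2}\lesssim_*\sqrt n\,2^{-J(k-d/2)}\|\nabla^ku\|_{L^2}\lesssim_*h^{1-d+c_5d/2}.$$
On a dyadic cube $Q$ of side $2^{-J}$, the property of the density noted above gives $\|\Pi_Ju\|_Q\le CP(Q)^{-1}\int_Q|u|\,dP$. Also $P(Q)\ge c2^{-Jd}$. Lemma 6(a), (c) with $s=k$ yield
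$$\langle\varepsilon,\Pi_Ju\rangle_n\lesssim_*\sqrt n\,2^{Jd/2}\epsilon_n\lesssim_*h^{1-d+c_5d/2},$$
where we used $d\ge2$. For small $\omega$ these two bounds contradict (20). ∎

### Proof of Theorem 4

Let $\beta=k$. Let $E$ be a $2$-periodic function whose $k$-th derivative is $1$ and $-1$ on alternate unit intervals. Take
$$f_0(x)=(1-\delta)h^kE(x_1/h),\qquad h\asymp c_6n^{-1/(2d)},\quad 1/h\in\mathbb N.$$
Consider a grid of side $r\asymp n^{-1/d}$. At least $cn$ of its cubes have a design point in their centre. Place bumps on these cubes, with $c_1$ so small that $b\in\mathcal H(1)$. Apply (15) and (16) with $v=b-f_0$. If $c_6$ is small, then
$$\langle\varepsilon,u\rangle_n\ge c_7n^{1-k/d},$$
where $c_6$ and $c_7$ do not depend on $\delta$.

On each strip of width $h$, let $\sigma=\pm1$ be the sign of $\partial_1^kf_0$. Put
$$q=1-\sigma\partial_1^k\hat f_n=\delta-\sigma\partial_1^ku.$$
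Applying (18) to $\sigma\hat f_n-f_*$ gives $|\partial^\gamma u|\le2q+\delta$ for $|\gamma|=k$. Test $q$ against a cutoff in $x_1$ that is supported inside the strip and equals one outside a fraction $\delta$ of it. Integrating by parts and summing over the strips, we get
$$\int q\le3\delta+C_\delta h^{-k}\|u\|_{L^1}.$$
Suppose that $\|u\|_{L^1}\le\delta h^k/C_\delta$. Then $\|\nabla^ku\|_{L^2}\le C\sqrt\delta$. Here and below, $C$ does not depend on $\delta$.

Take $2^J\asymp\lambda n^{1/d}$ for a constant $\lambda\ge1$. By Lemma 6(a), $Z_j$ is Lipschitz in $\varepsilon$ with constant at most $C(n+2^{jd}\log n)^{1/2}$. Gaussian concentration gives $Z_j\le C\sqrt n\,(2^{jd/2}+\sqrt{\log n})$ for all $j\le J$. Since $k<d/2$, (6) yields
$$\langle\varepsilon,u\rangle_n\le C\big(\sqrt\delta\,\lambda^{d/2-k}+\lambda^{-k}\big)n^{1-k/d}+C\sqrt{n\log n}.$$
Choose $\lambda$ large and then $\delta$ small. For large $n$ this contradicts the lower bound, so $\|u\|_{L^1}>\delta h^k/C_\delta$. ∎
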